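\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Holant}{\operatorname{Holant}}
\newcommand{\CSP}{\#\operatorname{CSP}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hs}{\mathcal H}
\newcommand{\cA}{\mathscr A}
\newcommand{\cP}{\mathscr P}
\newcommand{\cL}{\mathscr L}
\newcommand{\cT}{\mathscr T}
\newcommand{\ii}{\mathfrak i}
\newcommand{\Qb}{\overline{\mathbb Q}}

\title{\bf A Short Proof of the Dichotomy for Conjugate-Closed\\ Boolean Holant Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
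Guan, Shao and Tang proved that a Boolean Holant problem whose signature set is closed under complex conjugation is \#P-hard unless it lies in one of four explicit tractable classes. We give a short proof of their theorem. The only hardness result we use is the dichotomy for Boolean \#CSP. In particular, the dichotomy for real Holant problems is reproved and not assumed.

The proof has two cases. If a signature that copies an orthonormal basis is available, one identity on three-dimensional cubes yields the affine and local-affine classes together. If none is available, contracting an edge can change a squared norm only by a factor $0$, $1/2$ or $2$, and this forces every signature to be a stabilizer state.
\end{abstract}

\section*{AI disclosure}
This manuscript and its proofs were produced by an AI system (Claude). They have not been refereed or formally verified.

\section{Introduction}

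An output probability of a quantum circuit is the value of a tensor network in which each gate occurs twice, once as given and once conjugated. Some gate sets make such networks easy to evaluate. Clifford gates are the standard example, and they correspond to the affine signatures of counting complexity~\cite{CGW18}. Asking which sets of tensors and their conjugates are easy on arbitrary graphs leads to the following problems.

A \emph{signature} of arity $n\ge1$ is a function $f:\{0,1\}^n\to\mathbb C$. A \emph{signature grid} $\Omega$ over a set $\F$ is a graph $(V,E)$ with a signature $f_v\in\F$ at each vertex $v$, whose variables are matched with the edge ends at $v$.

\begin{definition}[Holant problems]
Given a signature grid $\Omega$ over $\F$, the problem $\Holant(\F)$ asks for
\[
\Holant(\Omega)=\sum_{x:E\to\{0,1\}}\ \prod_{v\in V}f_v\bigl(x|_{E(v)}\bigr).
\]
\end{definition}

We call $\F$ \emph{conjugate closed} if it contains the entrywise conjugate $\overline f$ of each member $f$. Guan, Shao and Tang~\cite{GST26} classified these problems (Theorem~\ref{thm:main} below), extending the real-valued dichotomy of Shao and Cai~\cite{SC20}. Their proof is an induction on arity. It goes through the finite subgroups of $\mathbf{SO}(3)$ following Xia~\cite{Xia26}, and it treats two exceptional signatures $f_6$ and $f_8$ separately. It also calls on the hardness theorems of~\cite{SC20} and on the dichotomies for odd arity~\cite{MWXZ25}, Eulerian orientations~\cite{MWX25}, one quaternary signature~\cite{HF26}, and \#CSP with restricted occurrences~\cite{CLX18,CFS20}.

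Our proof uses none of these results. Besides the known algorithms and textbook algebra, it has two inputs: the Boolean \#CSP dichotomy~\cite{CLX14}, and Rains's theorem that the four-qubit code of dimension four and distance two is unique~\cite{Rai99}. It rests on three observations.
\begin{enumerate}
\item Any correlation between two variables of an irreducible signature of arity at least three can be turned into a signature that copies an orthonormal basis.
\item Such a copy signature reduces the classification to the \#CSP dichotomy. The affine and local-affine classes appear as the two solutions of an equation $\omega^2=1$.
\item Without a copy signature, the squared values of suitably normalized grids are zero or powers of two. Applied to grids that compute moments of Pauli expectations, this shows that all signatures are affine in one basis.
\end{enumerate}

Several ingredients come from earlier work. Mating gadgets and orthogonality conditions are from~\cite{CFS20,SC20}, and their reading as reduced density matrices under conjugate closure is from~\cite{GST26}. Rains's theorem is applied in~\cite{GST26} to the six-ary obstruction, and the projector it describes is, up to a scalar, the signature $f_8$ of~\cite{SC20}. Our factor extraction adapts the padding argument of Lin and Wang~\cite{LW18}. Interpolation along multiplicative relations is standard~\cite{CFX18,Zho26a}. Lemma~\ref{lem:balance} is a two-dimensional case of operator scaling~\cite{Gur04,VDD03}. Describing quadratic phases by third derivatives is familiar from higher-order Fourier analysis~\cite{TZ12}. The description of stabilizer states by Pauli expectations~\cite{GNW21} and their affine form~\cite{DD03} are also known.

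More general classifications have appeared recently. Liu and Meng treat Boolean Holant with a binary disequality~\cite{LM26}, and Liu, Meng and Wang treat all complex Boolean signatures~\cite{LMW26}. Zhou gives a dichotomy on every finite domain, with a different criterion, using marginals and norm minimization~\cite{Zho26a}; these tools also occur in~\cite{RE26}. Zhou further shows that, under conjugate closure, a failure to factor into pairs has a witness with at most eight variables~\cite[Theorem~9.4]{Zho26b}. This is close in spirit to our Lemma~\ref{lem:code}. We use none of these theorems. Our contribution is a new proof, and the statement is that of~\cite{GST26}.

\section{Preliminaries}

\subsection{Definitions and Notations}

As in~\cite{GST26}, signatures take algebraic values, and graphs may have loops and parallel edges. An infinite set $\F$ is called hard if some finite subset is, and tractable if every finite subset is. We write $\le_T$ for polynomial-time Turing reducibility and $\ii=\sqrt{-1}$.

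A signature $f$ of arity $n$ is a vector in $(\mathbb C^2)^{\otimes n}$ with Euclidean norm $\|f\|$. For a $2\times2$ matrix $T$ we put $Tf=T^{\otimes n}f$. A signature with $k$ row variables and $k$ column variables is an \emph{operator on $k$ wires}. Thus the binary equality $=_2$ is the identity $I$ on one wire, and as a vector it is $e=(1,0,0,1)^{\mathsf T}$. Matrices carry the inner product $\langle A,B\rangle=\tr(A^\dagger B)$.

If $f=g\otimes h$ up to the order of the variables, then $g$ and $h$ are \emph{factors} of $f$. We also count $f$ as a factor of itself. A nonzero $f$ with no such splitting is \emph{irreducible}. Every nonzero signature is a tensor product of irreducible ones, and applying an invertible matrix to one variable preserves irreducibility.

Let $\sigma_0=I$ and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, with $\sigma_1$ the bit flip and $\sigma_3$ diagonal. A \emph{Pauli frame} is a list $\tau_a=U\sigma_aU^\dagger$, $0\le a\le3$, with $U$ unitary. It satisfies $\tr(\tau_a\tau_b)=2\delta_{ab}$. Every orthogonal basis of the traceless Hermitian matrices is $\tau_1,\tau_2,\tau_3$ for some frame, up to real scalars.

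By Tarski's principle, a system of polynomial equations and inequalities with real algebraic coefficients has a real algebraic solution whenever it has a real one. We can therefore choose all auxiliary vectors and matrices below to be algebraic, and we do so.

\subsection{Tractable Signatures}

The class $\cT$ consists of the tensor products of unary and binary signatures. The \emph{product-type} class $\cP$ consists of the pointwise products of unary functions and constraints $x_i=x_j$ and $x_i\ne x_j$. The \emph{affine} class $\cA$ consists of the signatures that vanish outside an affine subspace of $\mathbb F_2^n$ and on it have the form
\[
\lambda\,\ii^{\,\sum_i a_ix_i+2\sum_{i<j}b_{ij}x_ix_j},\qquad \lambda\in\mathbb C,\quad a_i,b_{ij}\in\mathbb Z .
\]
Let $\alpha=\exp(\pi\ii/4)$. A signature $f$ is in the \emph{local-affine} class $\cL$ if $\alpha^{\sum_iz_ix_i}f(x)$ is affine for every $z\in\supp f$.

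The set $\F$ is \emph{$\mathscr C$-transformable} if some $T\in\mathrm{GL}_2(\mathbb C)$ has $T\F\subseteq\mathscr C$ and $(=_2)(T^{-1})^{\otimes2}\in\mathscr C$. The tractability condition is
\begin{equation}\label{eq:T}
\F\subseteq\cT,\quad\text{or}\quad \F\text{ is $\cP$-, $\cA$- or $\cL$-transformable}.\tag{T}
\end{equation}

\begin{lemma}\label{lem:unitary}
Let $\mathscr C\in\{\cP,\cA,\cL\}$. If $T$ is unitary and $T(\F\cup\{=_2\})\subseteq\mathscr C$, then $\F$ is $\mathscr C$-transformable.
\end{lemma}
\begin{proof}
The signature $T(=_2)$ has matrix $TT^{\mathsf T}$, and $(=_2)(T^{-1})^{\otimes2}$ has matrix $(TT^{\mathsf T})^{-1}=\overline{TT^{\mathsf T}}$. Each of the three classes is closed under conjugation. For $\cL$ this follows from $\alpha=\ii\,\overline\alpha$.
\end{proof}

Let $g\neq0$ have affine support. A \emph{cube} of $g$ is an affine map $\varphi:\mathbb F_2^3\to\supp g$, not necessarily injective. Put
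\[
\delta(g,\varphi)=\prod_{s\in\mathbb F_2^3}g(\varphi(s))^{(-1)^{\wt(s)}}.
\]
For a direction $a$ of the support, write $\Delta_ag(x)=g(x+a)/g(x)$. Then $\delta(g,\varphi)^{-1}=\Delta_a\Delta_b\Delta_cg(\varphi(0))$, where $a,b,c$ are the edge directions of $\varphi$.

\begin{lemma}[Cube criterion]\label{lem:cube}
Let $g\ne0$ have affine support and let $z\in\supp g$. If $g\in\cA$, then $\delta(g,\varphi)=1$ for all cubes. If $\delta(g,\varphi)=1$ for all cubes with $\varphi(0)=z$, then $g\in\cA$.
\end{lemma}
\begin{proof}
Each coordinate $\varphi_i(s)$ is the parity of an integer polynomial $\ell_i(s)$ of degree at most one. Hence $\varphi_i\equiv\ell_i^2$ and $2\varphi_i\varphi_j\equiv2\ell_i\ell_j \pmod 4$. For $g\in\cA$, the exponent of $\ii$ in $g(\varphi(s))$ is therefore congruent to a polynomial of degree at most two. Its alternating sum over the cube is zero.

For the second claim, we have $\Delta_ak(z+v)=\Delta_{a+v}k(z)/\Delta_vk(z)$ for any nonvanishing $k$. Taking $k=\Delta_b\Delta_cg$ shows that all third derivatives of $g$ equal $1$ at every point of the support. Parametrize the support by free coordinates $x_1,\dots,x_d$, and write $g=\prod_{S\subseteq[d]}\gamma_S^{\prod_{i\in S}x_i}$. Here $\gamma_S$ is the derivative of $g$ at $0$ in the directions in $S$. So $\gamma_S=1$ for $|S|\ge3$. The identity $\Delta_a\Delta_ak=(\Delta_ak)^{-2}$ gives $\gamma_{\{i,j\}}^2=1$ and $\gamma_{\{i\}}^4=1$. Thus $g\in\cA$.
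\end{proof}

\subsection{Known Results}

\begin{theorem}[\cite{CLX14,CLX18}; see also \cite{SC20}]\label{thm:easy}
If $\F$ satisfies \eqref{eq:T}, then $\Holant(\F)$ is computable in polynomial time.
\end{theorem}

The problem $\CSP(\mathcal N)$ asks for the sum, over all assignments to a set of Boolean variables, of a given product of functions from $\mathcal N$ applied to these variables.

\begin{theorem}[Cai, Lu and Xia \cite{CLX14}]\label{thm:csp}
For a finite set $\mathcal N$ of signatures, $\CSP(\mathcal N)$ is \#P-hard unless $\mathcal N\subseteq\cP$ or $\mathcal N\subseteq\cA$.
\end{theorem}

\begin{theorem}[Rains {\cite[Theorem 8]{Rai99}}]\label{thm:rains}
Let $Q$ be an orthogonal projector of rank $4$ on four wires. Suppose that $QEQ=0$ whenever $E$ is $\sigma_1$, $\sigma_2$ or $\sigma_3$ acting on a single wire. Then there are Pauli frames $\tau^{(1)},\dots,\tau^{(4)}$ with
\[
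Q=\frac14\sum_{a=0}^3\tau_a^{(1)}\otimes\tau_a^{(2)}\otimes\tau_a^{(3)}\otimes\tau_a^{(4)}.
\]
\end{theorem}

\subsection{Gadget Construction, Factorization and Interpolation}

From now on $\F$ is conjugate closed. A \emph{gadget} is a grid, possibly disconnected, with dangling edges. Summing over its internal edges defines a signature. Gadgets give tensor products, reorderings of variables, operator products and partial traces. They also give the signature $\partial_{ij}f$ obtained by joining variables $i$ and $j$ of $f$.

\begin{definition}[Available signatures]
Let $\G$ be the smallest set that contains $\F\cup\{=_2\}$ and is closed under the following rules. Its members are called \emph{available}.
\begin{enumerate}
\item[(R1)] Form a gadget, multiply by an algebraic scalar, or conjugate.
\item[(R2)] Take a factor of a nonzero signature.
\item[(R3)] Let $A\neq 0$ be a positive semidefinite operator. Let $\lambda_1>\dots>\lambda_m>0$ be its nonzero eigenvalues and $\Pi_1,\dots,\Pi_m$ the eigenprojectors. From $A$ form the \emph{top projector} $\Pi_1$, the \emph{bottom projector} $\Pi_m$, or $\sum_i\chi(\lambda_i)\Pi_i$. Here $\chi$ is any homomorphism to $\Qb^\times$ from the multiplicative group generated by the $\lambda_i$.
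\end{enumerate}
\end{definition}

The choice $\chi=1$ gives the \emph{support projector} of $A$. If $A$ is positive definite, then $A^{-1/2}$ is available. If $A$ is a nonscalar positive definite $2\times2$ matrix, then so is every $s\Pi_1+t\Pi_2$ with $s,t\in\Qb^\times$ available: scale $A$ so that $\lambda_1=1$, and take $\chi(\lambda_2)=t/s$.

\begin{lemma}\label{lem:available}
For every finite $\G_0\subseteq\G$ there is a finite $\F_0\subseteq\F$ with $\Holant(\G_0)\le_T\Holant(\F_0)$.
\end{lemma}
\begin{proof}
Let $\mathcal K$ be finite and conjugate closed, and let $g$ arise from $\mathcal K$ by one rule. By induction it suffices to show $\Holant(\mathcal K\cup\{g,\overline g\})\le_T\Holant(\mathcal K)$. This is clear for $=_2$ and for (R1).

For (R2), let $0\ne g\otimes h\in\mathcal K$. Joining $h$ to $\overline h$ gives $\|h\|^2\,g\otimes\overline g$, so we may use $g\otimes\overline g$. Treat $g$ and $\overline g$ as distinct labels. The \emph{charge} of a grid is its number of $g$'s minus its number of $\overline g$'s. By disjoint union and conjugation, the charges of grids with nonzero value, together with $0$, form a subgroup $d\mathbb Z$. If $d>0$, fix a grid $\Omega_0$ with charge $d$ and nonzero value. An input whose charge is outside $d\mathbb Z$ has value $0$. To any other input, add disjoint copies of $\Omega_0$ or $\overline{\Omega_0}$ until the charge is $0$. Pair each $g$ with a $\overline g$, query the oracle, and divide by the known values of the added copies.

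For (R3), suppose that $g$ occurs $N$ times in the input. Replace each occurrence by $A^j$ with $j\ge1$. The value becomes $\sum_wC_ww^j$, where $w$ ranges over the distinct products of $N$ of the $\lambda_i$. The coefficient $C_w$ is the sum of the grid values over all substitutions of projectors $\Pi_i$ whose eigenvalues multiply to $w$. There are polynomially many $w$, so a Vandermonde system yields every $C_w$. The required value is $C_{\lambda_1^N}$, $C_{\lambda_m^N}$ or $\sum_w\chi(w)C_w$. Then treat $\overline g$ in the same way, using $\overline A$.
\end{proof}

\subsection{Signatures and Quantum States}

Let $f\ne0$, and let $M_S(f)$ be its matrix with rows indexed by the variables in $S$. The \emph{marginal} of $f$ on $S$ is
\[
\rho_S(f)=M_S(f)M_S(f)^\dagger/\|f\|^2 .
\]
It is available whenever $f$ is, by joining $f$ to $\overline f$. It has rank one exactly when $f$ has a factor on $S$. We call it \emph{maximally mixed} if it equals $I/2^{|S|}$. We say that $f$ satisfies \emph{$k$-th order orthogonality} if all its marginals on $k$ variables are maximally mixed. The following two facts are immediate from the definition.
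\begin{enumerate}
\item[(M1)] Contracting the variables in $S$ with a vector $\overline b$ gives a result of squared norm $\|f\|^2\,b^\dagger\rho_S\,b$.
\item[(M2)] Let $S,S'$ be disjoint with $\rho_{S\cup S'}=\rho_S\otimes\rho_{S'}$. If $f'\ne0$ is obtained by applying a linear map, such as a contraction, to the variables in $S$, then $\rho_{S'}(f')=\rho_{S'}(f)$.
\end{enumerate}

\begin{definition}[Copy signature]
Let $u_0,u_1$ be an orthonormal basis of $\mathbb C^2$ and put $P_s=u_su_s^\dagger$. The operator $D=P_0\otimes P_0+P_1\otimes P_1$ on two wires is the \emph{copy signature} of this basis.
\end{definition}

\section{Main Theorem and Proof Outline}

\begin{theorem}[Main theorem \cite{GST26}]\label{thm:main}
Let $\F$ be a conjugate-closed set of algebraic complex-valued Boolean signatures. If $\F$ satisfies \eqref{eq:T}, then $\Holant(\F)$ is computable in polynomial time. Otherwise it is \#P-hard.
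\end{theorem}

\paragraph{Proof Overview}
We distinguish whether some copy signature is available. Section~\ref{sec:realize} shows that one is available unless all pairs of variables are uncorrelated in every available irreducible signature of arity at least three.

Section~\ref{sec:copy} handles the case with a copy signature. It simulates the \#CSP instances in which each variable occurs as often in conjugated factors as in unconjugated ones. Theorem~\ref{thm:csp} then gives hardness or \eqref{eq:T}.

Section~\ref{sec:nocopy} handles the case without a copy signature, and it proves \eqref{eq:T} outright. If $\F\not\subseteq\cT$, a smallest irreducible signature of arity at least three has a multiple of the projector in Theorem~\ref{thm:rains} as a marginal. This projector lets us express the Pauli moments of any available signature as grid values. These values are so restricted that the signature must be affine.

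\section{Realizing a Copy Signature}\label{sec:realize}

In this section we prove the following theorem.

\begin{theorem}\label{thm:realize}
Let $f\in\G$ be irreducible of arity at least $3$. If $\rho_{ij}(f)\ne\rho_i(f)\otimes\rho_j(f)$ for some $i\ne j$, then a copy signature is available.
\end{theorem}

Assume $\{i,j\}=\{1,2\}$. For each assignment $y$ to the other variables, let $M_y$ be the $2\times2$ matrix $M_y(a,b)=f(a,b,y)$. Define linear maps on $2\times2$ matrices by
\[
\Phi(X)=\sum_yM_y^\dagger XM_y,\qquad \Phi^\dagger(X)=\sum_yM_yXM_y^\dagger,\qquad \Psi=\Phi^\dagger\Phi .
\]
The $4\times4$ matrix of $\Phi$ is the signature $\|f\|^2\rho_{12}$, with the two variables of one wire indexing rows and those of the other wire indexing columns. So $\Psi$ is an available positive semidefinite operator. Its rank is at least $2$, because $\rho_{12}$ is not a product.

Since $f$ is irreducible, $\Phi^\dagger(I)=\|f\|^2\rho_1$ and $\Phi(I)=\|f\|^2\rho_2^{\mathsf T}$ are positive definite. Hence $\Psi(I)$ is positive definite. Also $\tr\Phi(X)\ge c\tr X$ for all $X\succeq0$ and some constant $c>0$.

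\subsection{Normalization}

Applying a positive definite matrix $G$ to the first variable of $f$ replaces $M_y$ by $GM_y$. If $G$ is available, this preserves the hypotheses of Theorem~\ref{thm:realize}. It replaces $\Psi(I)$ by the available positive definite matrix $Y_G=G\,\Psi(G^2)\,G$.

\begin{lemma}\label{lem:balance}
There is an available positive definite $G$ with $Y_G=I$.
\end{lemma}
\begin{proof}
By rescaling $G$, it suffices to make $Y_G$ scalar. Suppose $Y_I$ is not scalar, and let $P_0,P_1$ be its eigenprojectors. By (R3), the torus $\{sP_0+tP_1:s,t\in\Qb^\times\}$ is available. Take $G=g_0P_0+g_1P_1$ with $g_s=\|\Phi(P_s)\|^{-1/2}$. For both $s=0$ and $s=1$,
\[
\tr(P_sY_G)=g_s^2\,\langle\Phi(P_s),\Phi(G^2)\rangle=1+g_0^2g_1^2\,\langle\Phi(P_0),\Phi(P_1)\rangle .
\]
So $Y_G$ has equal diagonal entries in the eigenbasis of $Y_I$. If it is diagonal there, we are done.

Otherwise both off-diagonal entries of $Y_G$ are nonzero, and (R3) gives a second torus, which commutes with $Y_G$. The two tori generate a closed connected subgroup of $\mathrm{GL}_2(\Qb)$ \cite[\S7.5]{Hum75}. Its Lie algebra contains $P_0,P_1,Y_G$ and $[P_0,Y_G]$, which span all $2\times2$ matrices. So every matrix in $\mathrm{GL}_2(\Qb)$ is available.

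Now minimize $\|\Phi(X)\|^2=\langle X,\Psi(X)\rangle$ over positive definite $X$ with $\det X=1$. The minimum is attained, because $\tr\Phi(X)\ge c\tr X$. At a minimum, the Lagrange condition reads $\Psi(X)=\lambda X^{-1}$ with $\lambda>0$. Take an algebraic positive definite solution $X$ of this equation and put $G=X^{1/2}$. Then $Y_G=\lambda I$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:realize}}

By Lemma~\ref{lem:balance} we may assume $\Psi(I)=I$. The map $\Psi$ is self-adjoint and preserves Hermitian matrices. So there is a Pauli frame with $\Psi(\tau_a)=r_a\tau_a$, where $r_0=1$ and $r_1\ge r_2\ge r_3\ge0$. The rank condition gives $r_1>0$.

We first show that $r_1\le1$ and $r_2<1$. We have $\Psi(X)=\sum_LLXL^\dagger$, where $L$ runs over the products $M_yM_z^\dagger$. This list is closed under adjoints, so $\sum L^\dagger L=\sum LL^\dagger=I$. Expanding the squares gives
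\[
\sum_L\|L\tau_a-\tau_aL\|^2=4-2\tr\bigl(\tau_a\Psi(\tau_a)\bigr)=4(1-r_a).
\]
Hence $r_1\le1$. If $r_2=1$, then every $M_yM_z^\dagger$ commutes with $\tau_1$ and $\tau_2$, so it is scalar. A nonzero $M_z$ is then invertible, and every $M_y$ is a multiple of it. This makes $M_z$ a binary factor of $f$, a contradiction.

Consider the map that multiplies each $\tau_a$ by a number $c_a$. After reordering its variables, its signature is $\frac12B(c)$, where
\[
B(c)=\sum_{a=0}^3c_a\,\tau_a\otimes\tau_a .
\]
We apply (R3) to $\Psi$ and distinguish two cases.

\medskip\noindent\textbf{Case 1: $r_1=1$ or $r_2=0$.}
The top projector of $\Psi$ or its support projector, respectively, has $c=(1,1,0,0)$. The operator $\frac12(I\otimes I+\tau_1\otimes\tau_1)$ is the copy signature of the eigenbasis of $\tau_1$.

\medskip\noindent\textbf{Case 2: $1>r_1\ge r_2>0$.}
The nonzero $r_a$ generate a free abelian group of finite rank. The homomorphism $-\log$ is positive on the nonzero $r_a$ with $a\ge1$. Approximate its values on a basis by rationals and clear denominators. This gives a homomorphism $\nu$ to $\mathbb Z$ that is positive on the same elements.

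Use $\chi(r)=t^{\nu(r)}$ in (R3). Then $c_0=1$, and $c_1+c_2+c_3$ is a polynomial in $t$ that is $0$ at $t=0$ and at least $2$ at $t=1$. Choose $t\in(0,1)$ with $c_1+c_2+c_3=1$. This $t$ is algebraic, and $c_1,c_2,c_3<1$.

The operators $\tau_a\otimes\tau_a$, $a=1,2,3$, commute. Their joint eigenvalues are $(-1,-1,-1)$ on the antisymmetric line, and the three permutations of $(-1,1,1)$ on the symmetric subspace. So $B(c)$ vanishes on the antisymmetric line and has the positive eigenvalues $2(1-c_a)$ on the symmetric subspace. Its support projector is therefore $\Sigma=\frac12(I+\mathrm{SWAP})$.

Reordering the variables of $2\Sigma$ gives $I+ee^{\mathsf T}$, whose bottom projector is $I-\frac12ee^{\mathsf T}$. The product $\Sigma\,(I-\frac12ee^{\mathsf T})$ projects onto the symmetric tensors orthogonal to $e$. This space is spanned by $u_0\otimes u_0$ and $u_1\otimes u_1$, where $u_0,u_1=(1,\pm\ii)^{\mathsf T}/\sqrt2$. So the product is a copy signature. \qed

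\section{Hardness When a Copy Signature is Available}\label{sec:copy}

In this section the copy signature $D$ of a basis $u_0,u_1$ is available. Let $U$ be the unitary matrix with columns $u_0,u_1$, and put $\Hs=\{U^\dagger f:0\ne f\in\G\}$.

\subsection{Balanced Products}

A \emph{balanced product} is a pointwise product of factors $g(\cdots)$ and $\overline g(\cdots)$ with $g\in\Hs$, subject to one condition: each variable occurs equally often in the unconjugated factors and in the conjugated ones. A variable may be repeated within a factor. For example, $|g|^2=g\overline g$ is a balanced product.

\begin{lemma}\label{lem:balanced}
Unless $\Holant(\F)$ is \#P-hard, either all balanced products are in $\cP$ or all are in $\cA$.
\end{lemma}
\begin{proof}
Otherwise some set $\mathcal N$ of at most two balanced products has $\CSP(\mathcal N)$ \#P-hard, by Theorem~\ref{thm:csp}. Expand an instance into its factors $g$ and $\overline g$. Put $f$ at a vertex for each factor $g=U^\dagger f$, and put $\overline f$ for each factor $\overline g$.

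For a variable with $k\ge1$ occurrences of each kind, use the operator
\[
\sum_sP_s^{\otimes k}=\sum_su_s^{\otimes k}\otimes\overline{u_s}^{\,\otimes k}.
\]
It is the identity if $k=1$, and otherwise it is a product of $k-1$ copies of $D$ on consecutive wires. Join its $\overline{u_s}$ ends to the unconjugated occurrences and its $u_s$ ends to the conjugated ones. The resulting grid has the value of the instance, apart from a factor $2$ for each unused variable. Now apply Lemma~\ref{lem:available}.
\end{proof}

\subsection{Product Case}

\begin{lemma}\label{lem:product}
If all balanced products are in $\cP$, then $\Hs\subseteq\cP$.
\end{lemma}
\begin{proof}
By (R2) it suffices to treat an irreducible $g\in\Hs$. Write $|g|^2\in\cP$ as a product of unary functions and binary constraints. If the binary constraints connect all variables, then $\supp g$ lies in a pair of complementary strings, and $g\in\cP$.

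Otherwise the variables split into nonempty blocks $x,y$ such that $|g(x,y)|$ is a function of $x$ times a function of $y$. In particular $\supp g=S\times S'$ for some sets $S,S'$. The balanced product
\[
h(x,x',y,y')=g(x,y)\,\overline g(x',y)\,g(x',y')\,\overline g(x,y')
\]
has support $S\times S\times S'\times S'$. Since $h\in\cP$, it is a product of unary functions on this support. Hence there
\[
h(x,x',y,y')=\frac{h(x,x',y,y)\,h(x,x,y,y')}{h(x,x,y,y)}>0 .
\]
So the ratio $g(x,y)g(x',y')/\bigl(g(x',y)g(x,y')\bigr)$ is positive. Its modulus is $1$, so it equals $1$. Thus $g$ has rank one across $x$ and $y$, contradicting irreducibility.
\end{proof}

\subsection{Affine and Local-affine Case}

Now suppose that all balanced products are in $\cA$. Since $|g|^2\in\cA$, each $g\in\Hs$ has affine support and constant modulus on it. Scaling does not change $\delta(g,\varphi)$, so we normalize $g$ to have $\overline g=1/g$ on its support.

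Each coordinate $\varphi_i$ of a cube $\varphi$ is an affine function $\mathbb F_2^3\to\mathbb F_2$. The \emph{type} of $\varphi$ is $c(\varphi)=(c_0,c_1)$, where $c_b$ is the number of $i$ with $\varphi_i(s)=b+s_1+s_2+s_3$. All other coordinates are independent of at least one $s_j$.

\begin{lemma}\label{lem:character}
There are algebraic numbers $p,q$ of modulus one such that $\delta(g,\varphi)=p^{c_0}q^{c_1}$ for all $g\in\Hs$ and all cubes $\varphi$ of $g$.
\end{lemma}
\begin{proof}
Take finitely many cubes $\varphi^k$ of signatures $g_k\in\Hs$, and signs $\varepsilon_k=\pm1$ with $\sum_k\varepsilon_kc(\varphi^k)=0$. We claim that $\prod_k\delta(g_k,\varphi^k)^{\varepsilon_k}=1$.

Introduce a variable $y[\ell]$ for each of the $16$ affine functions $\ell:\mathbb F_2^3\to\mathbb F_2$. For $t\in\{0,1\}^3$ put $\ell_t(s)=\ell(ts)$, where $ts=(t_1s_1,t_2s_2,t_3s_3)$. Let $h(y)$ be the product, over all $k$ and $t$, of the factors
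\[
g_k\bigl(y[(\varphi^k_1)_t],\,y[(\varphi^k_2)_t],\,\dots\bigr),
\]
where a factor is conjugated exactly when $\varepsilon_k(-1)^{\wt(t)}=-1$.

Count occurrences of variables with sign $+$ in unconjugated factors and sign $-$ in conjugated ones. A coordinate $\ell$ of $\varphi^k$ contributes the formal sum $\varepsilon_k\sum_t(-1)^{\wt(t)}y[\ell_t]$. If $\ell$ is independent of $s_j$, the terms cancel in pairs on flipping $t_j$. Otherwise $\ell=b+s_1+s_2+s_3$, and the contribution is $\varepsilon_k$ times a sum that depends only on $b$. As $\sum_k\varepsilon_kc(\varphi^k)=0$, the total is zero. So $h$ is balanced, and $h\in\cA$.

Evaluate $h$ along the affine map given by $y[\ell]=\ell(s)$. Its value at $s$ is
\[
\prod_k\prod_t g_k\bigl(\varphi^k(ts)\bigr)^{\varepsilon_k(-1)^{\wt(t)}}\ne0 ,
\]
so this map is a cube of $h$. If some $s_j=0$, the factors cancel in pairs and the value is $1$. At $s=111$ the value is $\prod_k\delta(g_k,\varphi^k)^{\varepsilon_k}$. Lemma~\ref{lem:cube} forces this last value to be $1$ as well, which proves the claim.

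By the claim, $c(\varphi)\mapsto\delta(g,\varphi)$ defines a homomorphism on the subgroup of $\mathbb Z^2$ generated by the types. Its values are algebraic numbers of modulus one. These form a divisible group, so the homomorphism extends to $\mathbb Z^2$.
\end{proof}

\begin{theorem}\label{thm:copy}
If a copy signature is available, then $\Holant(\F)$ is \#P-hard or $\F$ satisfies \eqref{eq:T}.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:balanced}, \ref{lem:product} and~\ref{lem:unitary}, we may assume that all balanced products are affine. Take $p,q$ from Lemma~\ref{lem:character}.

The integer $\sum_s(-1)^{\wt(s)}\varphi_i(s)$ is $-4$ if $\varphi_i=s_1+s_2+s_3$. It is $4$ if $\varphi_i=1+s_1+s_2+s_3$, and it is $0$ otherwise. Choose $\theta$ with $\theta^4=p$, and let $T=\operatorname{diag}(1,\theta)\,U^\dagger$, which is unitary. Passing from $U^\dagger f$ to $Tf$ multiplies $\delta$ by $\theta^{4(c_1-c_0)}$. So, with $\omega=pq$,
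\begin{equation}\label{eq:omega}
\delta(Tf,\varphi)=\omega^{c_1}\qquad\text{for all nonzero $f\in\G$ and all cubes $\varphi$ of $Tf$.}
\end{equation}

The binary signature $T(=_2)$ is invertible, so its support contains two complementary strings $z$ and $z'$. Consider the cube that equals $z$ at even $\wt(s)$ and $z'$ at odd $\wt(s)$, and the cube with $z,z'$ exchanged. Their values of $\delta$ are reciprocal, and their values of $c_1$ add up to $\wt(z)+\wt(z')=2$. Hence $\omega^2=1$.

If $\omega=1$, then $T\G\subseteq\cA$ by Lemma~\ref{lem:cube}. Suppose $\omega=-1$. Let $g\in T\G$, let $z\in\supp g$, and let $\varphi$ be a cube with $\varphi(0)=z$. A coordinate with $\varphi_i=b+s_1+s_2+s_3$ has $z_i=b$. So multiplying $g$ by $\alpha^{\sum_iz_ix_i}$ multiplies $\delta$ by $\alpha^{4c_1}=(-1)^{c_1}$, which cancels \eqref{eq:omega}. By Lemma~\ref{lem:cube} this product is affine. Hence $T\G\subseteq\cL$. In both cases Lemma~\ref{lem:unitary} gives \eqref{eq:T}.
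\end{proof}

\section{Tractability When No Copy Signature is Available}\label{sec:nocopy}

In this section we assume that no copy signature is available and that $\F\not\subseteq\cT$. We prove that $\F$ is $\cA$-transformable. Let $n$ be the least arity $\ge3$ of an available irreducible signature. By (R2), every available signature of arity less than $n$ is in $\cT$.

\subsection{Second Order Orthogonality}

\begin{lemma}\label{lem:second}
Some irreducible $f\in\G$ of arity $n$ satisfies second order orthogonality. No nonzero unary signature is available, and every nonzero available signature satisfies first order orthogonality.
\end{lemma}
\begin{proof}
Take an irreducible $f\in\G$ of arity $n$. By Theorem~\ref{thm:realize}, all its two-variable marginals are products. Apply the available matrix $\rho_1^{-1/2}$ to the first variable. This makes $\rho_1=I/2$, and by (M2) it leaves every other $\rho_j$ unchanged. The new signature is again available and irreducible, so we can repeat this for each variable. In the end $\rho_{ij}=\rho_i\otimes\rho_j=I/4$ for all $i\neq j$. Normalize $\|f\|=1$.

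Suppose a unary signature $u$ of norm one is available. Contract the first variable of $f$ with $\overline u$ to get $f'$. By (M1) and (M2), $\|f'\|^2=1/2$ and all one-variable marginals of $f'$ are $I/2$. So $f'\in\cT$ has no unary factor, and it has a binary factor $b$ of norm one. Contracting $f$ with both $\overline u$ and $\overline b$ therefore gives squared norm $1/2$. But contracting $f$ with $\overline b$ alone gives squared norm $1/4$ by (M1), and a further contraction with a unit vector cannot increase the norm. This is a contradiction.

Finally, suppose that $\rho_i(g)\ne I/2$ for some nonzero $g\in\G$. Its top projector has rank one, so it has a unary factor. This has just been excluded.
\end{proof}

\begin{lemma}[Norm rule]\label{lem:norm}
Let $0\ne g\in\G$ and $i\ne j$. Then
\[
\frac{\|\partial_{ij}g\|^2}{\|g\|^2}=
\begin{cases}
|\tr b|^2/\|b\|^2&\text{if $g$ has a binary factor $b$ on the variables $i,j$,}\\
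1/2&\text{otherwise.}
\end{cases}
\]
\end{lemma}
\begin{proof}
The first case is clear. In the second, $i$ and $j$ lie in different irreducible factors, or in one irreducible factor of arity at least $3$. Either way $\rho_{ij}=\rho_i\otimes\rho_j$, using Theorem~\ref{thm:realize} for the latter. So $\rho_{ij}=I/4$ by Lemma~\ref{lem:second}. Now (M1) gives the ratio $e^\dagger e/4=1/2$.
\end{proof}

\subsection{Realizing the Four-qubit Code}

\begin{lemma}\label{lem:code}
We have $n\ge6$, and there is a Pauli frame such that $R_k=\sum_{a=0}^3\tau_a^{\otimes2k}$ is available for every $k\ge1$.
\end{lemma}
\begin{proof}
Take $f$ from Lemma~\ref{lem:second}. Suppose that a marginal $\rho$ of $f$ on $s\ge2$ variables is not maximally mixed, while all its proper marginals are. We claim that
\begin{equation}\label{eq:purity}
\tr\rho^2=4/2^s .
\end{equation}
View $\rho$ as an available signature, with $\|\rho\|^2=\tr\rho^2$. Joining the two variables of its first wire gives $I/2^{s-1}$, which has squared norm $2^{1-s}$. These two variables carry no binary factor of $\rho$. Otherwise $\rho$ would be the tensor product of two of its proper marginals, and so maximally mixed. The norm rule now gives \eqref{eq:purity}.

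\emph{Three variables.} Let $\rho$ be a marginal of $f$ on three variables. By second order orthogonality, $\rho=(I+A)/8$, where $A$ is a combination of the operators $\sigma_a\otimes\sigma_b\otimes\sigma_c$ with $a,b,c\ne0$. Since $\sigma_2\sigma_a^{\mathsf T}\sigma_2=-\sigma_a$ for $a\ne0$, we have
\[
(I-A)/8=\sigma_2^{\otimes3}\rho^{\mathsf T}\sigma_2^{\otimes3}\succeq0 .
\]
Hence $\rho\preceq I/4$ and $\tr\rho^2\le1/4$. This rules out \eqref{eq:purity} for $s=3$. So $f$ satisfies third order orthogonality. As $\rho$ has rank $8$, we get $n\ge6$.

\emph{Four variables.} The signature $\partial_{12}f$ is nonzero, lies in $\cT$, and has no unary factor. So it has a binary factor, say on variables $3,4$. By (M2), $\rho=\rho_{1234}(f)$ is not maximally mixed. Therefore $\tr\rho^2=1/4$ by \eqref{eq:purity}.

Let $\sigma_a$ act on any one wire of $\rho$. Since $\sum_a\sigma_aX\sigma_a=2\tr(X)I$ on one wire, and the other three wires are maximally mixed,
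\begin{equation}\label{eq:twirl}
\sum_{a=0}^3\sigma_a\rho\,\sigma_a=I/4 .
\end{equation}
In particular $\rho\preceq I/4$. Together with $\tr\rho=1$ and $\tr\rho^2=1/4$, this makes $Q=4\rho$ a projector of rank $4$. By \eqref{eq:twirl} the four projectors $\sigma_aQ\sigma_a$ sum to $I$, so they are mutually orthogonal. Thus $Q\sigma_aQ=0$ for $a\ne0$, and $Q$ has the form in Theorem~\ref{thm:rains}.

Arrange $2k$ copies of $Q$ in a cycle. Join consecutive copies alternately along wire $2$ and along wires $3$ and $4$. Joining along a wire means connecting the row variable of each copy to the column variable of the other. On wire $j$ this contributes $\tr(\tau_a^{(j)}\tau_b^{(j)})=2\delta_{ab}$. So all copies carry the same index $a$, and the gadget is a positive multiple of $R_k$ for the frame $\tau=\tau^{(1)}$.
\end{proof}

\subsection{Pauli Moments}

Fix the frame $\tau_a=U\sigma_aU^\dagger$ of Lemma~\ref{lem:code}.

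\begin{lemma}\label{lem:power}
If a grid $\Omega$ over $\G$ has nonzero value, then $|\Holant(\Omega)|^2/\prod_v\|f_v\|^2$ is an integer power of $2$.
\end{lemma}
\begin{proof}
Let $b\ne0$ be an available binary signature. Closing two wires of $R_2$ with $b$ and $b^\dagger$ gives
\[
\sum_{a=0}^3\beta_a\,\tau_a\otimes\tau_a,\qquad \beta_a=|\tr(\tau_ab)|^2,\qquad \sum_a\beta_a=2\|b\|^2 .
\]
This signature is nonzero, available, and of arity $4<n$. By Lemma~\ref{lem:second} it is a tensor product of two binary signatures, each a multiple of a unitary matrix.

Index rows by the two variables of the first wire and columns by those of the second. The resulting matrix then has rank one or is a multiple of a unitary matrix. Its singular values are the numbers $2\beta_a$. So either exactly one $\beta_a$ is nonzero, or all four are equal. As $\beta_0=|\tr b|^2$, we get $|\tr b|^2/\|b\|^2\in\{0,\frac12,2\}$.

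Now start from $\bigotimes_vf_v$ and contract the edges of $\Omega$ one at a time. Every intermediate signature is available, and so are its factors. By the norm rule, each step multiplies the squared norm by $0$, $\frac12$ or $2$.
\end{proof}

\begin{theorem}\label{thm:nocopy}
If no copy signature is available, then $\F\subseteq\cT$ or $\F$ is $\cA$-transformable.
\end{theorem}
\begin{proof}
Keep the assumptions and the frame above. Let $g\in\G$ have arity $m$ and norm one. For $a\in\{0,1,2,3\}^m$ put
\[
w_a=g^\dagger(\tau_{a_1}\otimes\dots\otimes\tau_{a_m})\,g\in[-1,1].
\]
Take $2k$ copies of the operator $gg^\dagger$ and $m$ copies of $R_k$. Join the $2k$ wires of the $j$-th copy of $R_k$ to the $j$-th wires of the copies of $gg^\dagger$. This grid has value
\[
\mu_k=\sum_aw_a^{2k}\ \ge\ w_{0\cdots0}^{2k}=1 .
\]
We have $\|gg^\dagger\|=1$ and $\|R_k\|^2=4^{k+1}$, so $\mu_k^2$ is a power of $2$ by Lemma~\ref{lem:power}. The sequence $\mu_k$ is nonincreasing and at least $1$. Hence $\mu_k=\mu_{k+1}$ for some $k$, and so every $w_a$ is $0$ or $\pm1$. Expanding $gg^\dagger$ in the frame gives $\sum_aw_a^2=2^m$. Thus $h=U^\dagger g$ is an eigenvector of exactly $2^m$ of the operators $\sigma_{a_1}\otimes\dots\otimes\sigma_{a_m}$.

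It remains to see that $h$ is affine. The pairs $(v,z)\in\mathbb F_2^m\times\mathbb F_2^m$ for which $h$ is an eigenvector of $\bigotimes_j\sigma_1^{v_j}\sigma_3^{z_j}$ form a subspace of size $2^m$. Let $V$ be its projection to the first component, and let $Z$ be the set of $z$ with $(0,z)$ in it. Then $|V|\,|Z|=2^m$.

The support of $h$ is invariant under translation by $V$. It also lies in a coset of $Z^\perp$, which has $|V|$ elements. So it is a coset of $V$. For $v\in V$, the eigenvector equation says that $\Delta_vh(x)$ is a constant times $(-1)^{z\cdot x}$ for some $z$. So all third derivatives of $h$ equal $1$, and $h\in\cA$ by Lemma~\ref{lem:cube}.

We have shown $U^\dagger\G\subseteq\cA$, and Lemma~\ref{lem:unitary} applies.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\F$ satisfies \eqref{eq:T}, apply Theorem~\ref{thm:easy}. If it does not, then a copy signature is available by Theorem~\ref{thm:nocopy}, and $\Holant(\F)$ is \#P-hard by Theorem~\ref{thm:copy}.
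\end{proof}

Every set of real signatures is conjugate closed, so this also proves the dichotomy of Shao and Cai~\cite{SC20}.

\end{document}
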